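\documentclass[11pt,fleqn]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{One-loop integrals through thresholds:\\
A constant-phase contour with uniform error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit, parameter-free contour for one-loop Feynman
parameter integrals with any number of legs. For real masses the
denominator has constant phase on it. At every point the denominator is,
up to a constant factor, as large as on any causal deformation of bounded
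slope. From this contour we obtain an exponentially convergent quadrature
rule and a Monte Carlo method with bounded weights. Measured against the
best absolute integral attainable on such deformations, their error bounds
do not depend on the kinematics. They hold arbitrarily close to normal and
anomalous thresholds, and on them whenever that absolute integral is finite.
\end{abstract}

\section{Introduction}

Predictions for multi-particle processes at the LHC require one-loop
integrals over the whole of phase space. This includes regions with small
Gram determinants, thresholds and large ratios of scales, often several at
once. The semi-numerical method of Binoth, Ciccolini and Heinrich
\cite{BCH}, based on \cite{BGHPS}, reduces an amplitude to triangles and
boxes with Feynman parameters in the numerator. Where further reduction is
unsafe, these are integrated on a contour displaced along the gradient of
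the denominator. The contour has three adjustable parameters and no error
bound. It is pinched at normal and anomalous thresholds, where \cite{BCH}
suggests splitting the domain at the stationary point.

Much work has been devoted to these problems. Small Gram determinants are
treated by expansions or by special integral representations
\cite{FPPU,DD,golem,GPRZ}. The gradient deformation, which goes back to
\cite{Soper}, has been developed in \cite{NS,OneLOop,SecDec,BMT} and
optimised with neural networks \cite{Winterhalder,JMO}. Nagy and Soper
\cite{NS} add a second deformation and sample nearly pinched regions with
dedicated channels. Tropical sampling \cite{Borinsky,BMT} gives bounded
weights under a non-vanishing hypothesis, but its constants depend on the
kinematics and Landau singularities are excluded. Dissections of the domain
can move pinches to the boundary \cite{GHJM} or remove the need for a
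deformation \cite{JOS}. Recently $hp$-quadrature has been developed for
one-loop integrals in Euclidean kinematics, with first examples above
threshold \cite{DDKS}. To our knowledge, none of these methods has an error
bound that remains uniform as a pinch or a hierarchy of scales develops, and
no contour in use is known to be close to optimal.

In this paper we settle both points at one loop, for any number of legs and
for real or complex masses. We replace the gradient by the \emph{matrix sign
function} of $x_iS_{ij}x_j$, where $S$ is the real part of the kinematic
matrix. Section~2 shows that this gives a valid contour (Theorem~\ref{t1})
whose denominator is pointwise optimal up to a constant (Theorem~\ref{t2}).
Section~3 derives integration rules with constants independent of the
kinematics (Theorem~\ref{t3}). Section~4 gives applications, including one
in which the gradient contour loses an unbounded factor.

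Rotating the positive and negative eigenspaces of a constant quadratic form
in opposite directions is the classical treatment of Fresnel integrals.
The related idea of preconditioning a thimble flow with the Hessian is due to
Nishimura, Sakai and Yosprakob \cite{NSY}. The new element here is to apply
the rotation to the $x$-dependent matrix $x_iS_{ij}x_j$. This produces a
global contour which respects the faces of the simplex, and no flow equation
has to be solved.

\section{Deformation formalism}

An integral with $N\ge2$ propagators is specified by
$\cS_{ij}=(r_i-r_j)^2-m_i^2-m_j^2$. We write $\cS=S+iW$ with real symmetric
$S$ and $W$, and assume only that $W_{ij}\ge0$. This covers real momenta
together with vanishing, real or complex masses. With $a=N-d/2>0$, the
integrals of \cite{BCH} are
\[
I_N^d(j_1,\dots,j_r)=(-1)^N\Gamma(a)\int_\Delta dx\,
\frac{x_{j_1}\cdots x_{j_r}}{(-\frac12\,x\cdot\cS\cdot x-i0)^{a}}
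=(-1)^N\Gamma(a)\,(2i)^a\,\cJ ,
\]
where $\Delta$ is the simplex and $dx=d^Nx\,\delta(1-\sum_i x_i)$. Define
\[
L(z)=\sum_i z_i,\qquad F(z)=-i\,z\cdot\cS\cdot z,\qquad
f(z)=z_{j_1}\cdots z_{j_r}\,L(z)^{2a-N-r}F(z)^{-a}.
\]
With principal branches, $f$ is holomorphic where $\re L>0$ and $\re F>0$,
and it is homogeneous of degree $-N$. The quantity $\cJ$ is the limit
$\delta\downarrow0$ of $\int_\Delta f\,dx$ with $W_{ij}$ replaced by
$W_{ij}+\delta$.

\emph{Throughout, $C$ and $c$ denote positive constants which depend on $N$,
$a$ and $r$, but never on $\cS$.} We write $A\asymp B$ for $cB\le A\le CB$.
The Euclidean norm and its operator norm are denoted by $\|\cdot\|$, and
$\one=(1,\dots,1)^T$.

\subsection{The contour}

For $x$ with positive components let
\[
X=\diag(x_1,\dots,x_N),\qquad M=XSX,\qquad J=\sgn M,\qquad |M|=JM .
\]
Thus $J$ is obtained from $M$ by replacing each eigenvalue $\lambda_\alpha$
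by its sign, with $\sgn0=0$. The contour is
\begin{equation}
z_t(x)=x+it\,\tau(x),\qquad \tau=X\theta,\qquad \theta=J\one .
\label{contour}
\end{equation}
It is homogeneous of degree one. Since $\|\theta\|\le\sqrt N$, the component
$z_i$ vanishes with $x_i$. From $J^2M=M$ we get
\begin{equation}
F(z_t)=2tE-i(1-t^2)\,x\cdot S\cdot x+z_t\cdot W\cdot z_t,\qquad
E(x)=\one\cdot|M|\cdot\one\ \ge\ |x\cdot S\cdot x| .
\label{phase}
\end{equation}
For real masses and $t=1$ the denominator is therefore the non-negative
function $2E$. This function is continuous on the closed simplex. It
vanishes exactly where $M\one=0$, that is, on the solutions of the Landau
equations $x_i(Sx)_i=0$.

For $0\le t\le t_0=1/(2\sqrt N)$ one has $\re z_iz_j\ge\frac34x_ix_j$, so that
\begin{equation}
\re F(z_t)\ge 2tE+\tfrac34\,x\cdot W\cdot x .
\label{width}
\end{equation}
We take $t=1$ if $W=0$ and $t=t_0$ otherwise, and call the result $z(x)$.
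The scale for all estimates below is set by
\[
D(x)=E(x)+x\cdot W\cdot x,\qquad Z=\int_\Delta dx\,D(x)^{-a}.
\]
By (\ref{phase}) and (\ref{width}), in both cases
\begin{equation}
t_0D(x)\le\re F(z)\le|F(z)|\le CD(x),\qquad
L(x)=\re L(z)\le|L(z)|\le CL(x).
\label{size}
\end{equation}

The sign function is discontinuous at zero, so one might expect large
derivatives when $M$ has small eigenvalues. This does not happen, because a
change of $x$ perturbs $M$ multiplicatively. The next estimate is of a type
familiar from relative perturbation theory \cite{Ipsen}. We need it also in
the seminorm $\|v\|_M=\|\,|M|^{1/2}v\|$. For complex vectors this satisfies
$|v\cdot M\cdot w|\le\|v\|_M\|w\|_M$ and $\|Jv\|_M\le\|v\|_M$, and
$\|\one\|_M^2=E$.

\begin{lemma}\label{l1}
Fix $x$. There is a matrix $J(B)$, holomorphic in the complex matrix $B$ for
$\|B\|<1/4$, such that
\begin{equation}
\|(J(B)-J)v\|\le12N\|B\|\,\|v\|,\qquad
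\|(J(B)-J)v\|_M\le12N\|B\|\,\|v\|_M .
\label{pert}
\end{equation}
For real $h$ with $|h_i|\le1/10$ and $H=\diag h$,
\begin{equation}
\tau(x+Xh)=X\,J(2H+H^2)\,(\one+h).
\label{cont}
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_\pm$ be the boundary of the union of the discs
$|\zeta-\lambda_\alpha|\le|\lambda_\alpha|/2$ with $\pm\lambda_\alpha>0$, and put
\[
J(B)=\frac1{2\pi i}\Big(\oint_{\gamma_+}-\oint_{\gamma_-}\Big)
\big(\zeta-(1+B)M\big)^{-1}d\zeta .
\]
On $\gamma_\pm$ every eigenvalue satisfies
$|\lambda_\alpha|\le2|\zeta-\lambda_\alpha|$, and hence
$|\zeta|\le3|\zeta-\lambda_\alpha|$. For $R=(\zeta-M)^{-1}$ this gives
\[
\|MR\|\le2,\qquad \|R\|\le3/|\zeta|,\qquad \|\,|M|^{1/2}R\|^2\le6/|\zeta| .
\]
Thus $\|BMR\|\le1/2$, the perturbed resolvent exists, and it differs from $R$
by $R(1-BMR)^{-1}BMR$. This difference is bounded by $12\|B\|/|\zeta|$ in both
norms; for $\|\cdot\|_M$ write $MR=J|M|^{1/2}R\,|M|^{1/2}$. The integral of
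$|d\zeta|/|\zeta|$ over $\gamma_+\cup\gamma_-$ is at most $2\pi N$, which
proves (\ref{pert}).

No eigenvalue crosses $\gamma_\pm$ as $B$ is switched on, and $(1+B)M$ has the
same rank as $M$. For $1+B=(1+H)^2$ this matrix is similar to the symmetric
matrix $M'=(1+H)M(1+H)$. The contours therefore enclose exactly its positive
and its negative eigenvalues, and $J(B)=(1+H)(\sgn M')(1+H)^{-1}$. This is
(\ref{cont}).
\end{proof}

In particular $\tau$ is real analytic. Write
$\partial\tau/\partial x=XKX^{-1}$. We expand (\ref{cont}) to first order,
take residues, and use $Jh=H\theta+[J,H]\one$. The result is
\begin{equation}
Kh=H\theta+\dot J\one,\qquad
\dot J_{\alpha\beta}=(\sgn\lambda_\alpha-\sgn\lambda_\beta)\,
\frac{\lambda_\alpha+\lambda_\beta}{\lambda_\alpha-\lambda_\beta}\,
H_{\alpha\beta}.
\label{jac}
\end{equation}
Here $\dot J\one$ is the variation of $\theta$, the components refer to an
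orthonormal eigenbasis of $M$, and $\dot J_{\alpha\beta}=0$ when the two signs
agree. One diagonalisation thus gives both the contour and its Jacobian.
When the signs differ, the fraction in (\ref{jac}) has modulus at most one.
The Frobenius norm of $\dot J$ is therefore at most $2\|h\|$, and
\begin{equation}
\|\dot J\one\|\le2\sqrt N\|h\|,\qquad \|K\|\le3\sqrt N,\qquad
|\det(1+itK)|\le(1+9Nt^2)^{N/2}.
\label{jacbound}
\end{equation}
The last bound is the arithmetic-geometric mean inequality for the squared
singular values of $1+itK$, whose sum is $N+t^2\,{\rm tr}\,K^TK$.

\begin{theorem}\label{t1}
If $Z<\infty$, the limit defining $\cJ$ exists and
\begin{equation}
\cJ=\int_\Delta dx\,\det(1+itK)\,f(z(x)),
\label{main}
\end{equation}
with an integrand bounded by $CD^{-a}$. For real masses this reads
\[
\cJ=\int_\Delta dx\,\det(1+iK)\,
\frac{z_{j_1}\cdots z_{j_r}\,L(z)^{2a-N-r}}{\big(2\sum_{ij}|XSX|_{ij}\big)^{a}},
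\qquad z=X\big(1+i\sgn(XSX)\big)\one ,
\]
where $|XSX|$ is the matrix absolute value. The Landau equations may have
solutions in $\Delta$.
\end{theorem}

\begin{proof}
We first show that $\int_\Delta\det(1+itK)f(z_t)\,dx$ is constant on any
interval of $t$ in $[0,1]$ on which two conditions hold: $\re F(z_t)>0$
wherever $\theta\neq0$, and $|f(z_t)|$ has an integrable majorant independent
of $t$. For $S=0$ this is trivial. Otherwise $\theta$ vanishes only on the
null set $Sx=0$. The Piola identity
$\sum_j\partial_j(\adj\,\partial z/\partial x)_{jk}=0$ gives
\[
\partial_t\big[\det(1+itK)f(z_t)\big]={\rm div}\,V,\qquad
V=if(z_t)\,X\adj(1+itK)\,\theta .
\]
Choose a smooth $\psi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to
$1$ on $[2,\infty)$, and set
\[
\chi_n=\psi(n\|\theta\|)\prod_i\psi(nx_i/L(x)).
\]
The field $\chi_nV$ is homogeneous of degree $1-N$ and vanishes near the faces.
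Its fluxes through $L=1$ and $L=2$ are equal, so
$\int_\Delta{\rm div}(\chi_nV)\,dx=0$. Hence
\[
\partial_t\int_\Delta dx\,\chi_n\det(1+itK)f(z_t)
=-\int_\Delta dx\;V\cdot\nabla\chi_n .
\]
We have $\|\theta\|\,\|X\nabla\chi_n\|\le C$ for all $n$. Indeed,
$\|X\nabla(x_i/L)\|\le2x_i/L$, the logarithmic derivatives of $\theta$ are
bounded by (\ref{jacbound}), and $\psi'$ vanishes unless its argument is at
most $2$. Therefore $|V\cdot\nabla\chi_n|\le C|f(z_t)|$. Almost everywhere
$\chi_n\to1$ and $\nabla\chi_n\to0$. Integrating over $t$ and using dominated
convergence proves the claim.

Apply it on $[0,t_0]$ with $W_{ij}+\delta$ in place of $W_{ij}$. By
(\ref{width}), $\re F\ge3\delta/4$ there. At $t=t_0$ the integrand is bounded
by $CD^{-a}$ uniformly in $\delta$, so we may let $\delta\downarrow0$. If
$W=0$, apply the claim again on $[t_0,1]$, where $\re F=2tE\ge t_0D$.
\end{proof}

\subsection{Comparison with other deformations}

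We call $x+i\tilde\tau(x)$ a \emph{causal deformation of slope $\Lambda$} if
$\tilde\tau$ is real, homogeneous of degree one, locally Lipschitz, and
\[
\re F(x+i\tilde\tau)\ge0,\qquad |\tilde\tau_i|\le\Lambda x_i,\qquad
|x_j\partial_j\tilde\tau_i|\le\Lambda x_i\quad\text{(a.e.)}.
\]
The first condition is the usual sign check on the imaginary part of the
denominator. For real masses the gradient deformations of \cite{NS} and
\cite{BCH} (the latter with fixed boundary exponents at least one) are of this
kind, with $\Lambda=O(\lambda\|S\|)$ for deformation parameter $\lambda$. The
undeformed contour has slope zero. By (\ref{jacbound}), our contour has slope
$3\sqrt N$ for every $\cS$.

\begin{theorem}\label{t2}
For every causal deformation of slope $\Lambda$, every $\cS$ and every
positive $x$,
\[
|F(x+i\tilde\tau(x))|\le C_{N,\Lambda}\,D(x)\le C'_{N,\Lambda}\,|F(z(x))| .
\]
\end{theorem}

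\begin{proof}
Here constants may also depend on $\Lambda$. Fix $x$ and any $D'>D(x)$. On
the ball $\|y-\one\|\le1/2$ the field $\vartheta(y)=X^{-1}\tilde\tau(Xy)$ is
bounded by $C$ and has Lipschitz constant at most $C$. The $W$-term of $F$ is
at most $CD'$ in modulus there, so causality gives
\begin{equation}
\vartheta(y)\cdot M\cdot y\ge-CD' .
\label{causal}
\end{equation}
Order the eigenvalues by increasing modulus. Let $e_\alpha$ and
$\vartheta_\alpha$ be the components of $\one$ and $\vartheta(\one)$ in the
eigenbasis, so that $\sum_\alpha|\lambda_\alpha|e_\alpha^2\le D'$. We show by
induction on $\alpha$ that $|\lambda_\alpha|\vartheta_\alpha^2\le CD'$.

This is immediate if $|\lambda_\alpha|\le16D'$. Otherwise put
$\rho=(D'/|\lambda_\alpha|)^{1/2}<1/4$ and choose $y$ with components
\[
y_\beta=e_\beta\ \ (\beta<\alpha),\qquad
y_\alpha=-\rho\,\sgn(\lambda_\alpha\vartheta_\alpha),\qquad
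y_\beta=0\ \ (\beta>\alpha).
\]
Since $\sum_{\beta\ge\alpha}e_\beta^2\le\rho^2$, we have $\|y-\one\|\le2\rho$.
Also $\|My\|^2\le2|\lambda_\alpha|D'$. Replacing $\vartheta(y)$ by
$\vartheta(\one)$ in (\ref{causal}) therefore costs at most
$C\rho\|My\|\le CD'$, and we obtain
\[
(|\lambda_\alpha|D')^{1/2}|\vartheta_\alpha|
\le CD'+\sum_{\beta<\alpha}|\lambda_\beta\vartheta_\beta e_\beta|\le CD' .
\]
The last step uses the Cauchy--Schwarz inequality and the induction
hypothesis. This completes the induction, and
$|F(x+i\tilde\tau)|\le\|\one+i\vartheta(\one)\|_M^2+CD'\le CD'$.
Now let $D'\downarrow D(x)$ and use (\ref{size}).
\end{proof}

This identifies $Z$ as the natural unit for errors. Up to a constant, it is
the minimum of $\int_\Delta|F|^{-a}dx$ over all causal deformations of a given
slope $\Lambda\ge3\sqrt N$. In particular, Theorem~\ref{t1} applies as soon as
any causal deformation makes that integral finite.

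If such a deformation has a Jacobian of modulus at least one, then any
importance sampling of the scalar integral on it has mean absolute weight at
least $c_\Lambda Z$. The contour of \cite{BCH} is an example, since its
derivative matrix in each sector is similar to a real symmetric one.
Finally, suppose that the undeformed scalar integrand has constant phase and
is integrable. Then $D\ge|x\cdot\cS\cdot x|$ gives $Z\le|\cJ|$, so errors in
units of $Z$ bound the relative errors.

\section{Numerical evaluation of the deformed integrals}

Near a threshold $D^{-a}$ has narrow peaks, in general not aligned with the
coordinate axes. We now resolve all of them by cutting the simplex along a
bounded number of hyperplanes. This extends the splitting suggested in
\cite{BCH}, and is related to the dissection of \cite{GHJM}. General existence
theorems for cells with uniformly controlled holomorphic extensions are due to
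Binyamini and Novikov \cite{BN}. Here the cells are explicit simplices.

\subsection{Sector decomposition}

\begin{lemma}\label{l2}
Let $Y$ be real symmetric, $U$ real invertible and
$\kappa=\|U\|\|U^{-1}\|$. Then, as quadratic forms,
$\kappa^{-1}U^T|Y|U\le|U^TYU|\le\kappa\,U^T|Y|U$.
\end{lemma}

\begin{proof}
Both $(U^TYU)^2$ and $(U^T|Y|U)^2$ lie between $\|U^{-1}\|^{-2}U^TY^2U$ and
$\|U\|^2U^TY^2U$. The claim follows because $0\le A\le B$ implies
$A^{1/2}\le B^{1/2}$ \cite{Bhatia}.
\end{proof}

For an index set $A$ with $S_{AA}$ invertible, let
$S^A=S-S_{\bullet A}S_{AA}^{-1}S_{A\bullet}$ be the Schur complement, with
$S^\emptyset=S$. Let $\cL$ be the set consisting of the coordinates $v_i$ and
of all linear forms
\begin{equation}
\ell(v)=\big((S^A_{PP})^{-1}(S^Av)_P\big)_k,\qquad k\in P,
\label{forms}
\end{equation}
where $P$ is disjoint from $A$, has one or two elements, and $S^A_{PP}$ is
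invertible. The size of $\cL$ is bounded in terms of $N$.

Given a positive vector $\xi$, we select some of these forms by the pivoting
strategy of Bunch and Parlett \cite{BP}. Start from $A=\emptyset$ and repeat
the following steps, breaking ties in a fixed order.
\begin{enumerate}
\item Put $\mu=\max_{ij}|S^A_{ij}|\xi_i\xi_j$, and stop if $\mu=0$.
\item If $|S^A_{kk}|\xi_k^2\ge\mu/2$ for some $k$, take $P=\{k\}$.
Otherwise take a pair $P=\{i,j\}$ attaining $\mu$.
\item For each $k\in P$ record $\mu_k=\mu$ and the form $\ell_k$ of
(\ref{forms}). Replace $A$ by $A\cup P$.
\end{enumerate}

\begin{lemma}\label{l3}
The procedure records $\rank S$ linearly independent forms. If
$\xi_i\le x_i\le N\xi_i$ for all $i$, then for all $v\in\mathbb C^N$
\begin{equation}
\|X^{-1}v\|_M^2\asymp\sum_k\frac{\mu_k}{\xi_k^2}\,|\ell_k(v)|^2 .
\label{pivot}
\end{equation}
For $v=x$ the left side is $E(x)$.
\end{lemma}

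\begin{proof}
Let $\Xi=\diag\xi$. The procedure is block Gaussian elimination and gives
$\Xi S\Xi=U^TYU$. Here $Y$ has diagonal blocks $(\Xi S^A\Xi)_{PP}$ and is zero
elsewhere. Moreover $(Uw)_k=\ell_k(\Xi w)/\xi_k$ for recorded $k$, and
$(Uw)_k=w_k$ otherwise. By the choice of $P$, the eigenvalues of each block
have modulus between $\mu/2$ and $3\mu/2$. Hence $U$, which is unit triangular
in the order of elimination, has entries at most $2\sqrt2$ in modulus. So
$U$ and $U\Xi^{-1}X$ have condition number at most $C$. Apply Lemma~\ref{l2}
to $M=(U\Xi^{-1}X)^TY(U\Xi^{-1}X)$.
\end{proof}

A first consequence is a simple test for the hypothesis of Theorem~\ref{t1}.

\begin{corollary}\label{fin}
$Z$ is finite if $D$ has no zero in the closed simplex, or if $\rank S>2a$.
\end{corollary}

\begin{proof}
The first case follows by continuity. For the second, use (\ref{pivot}) with
$v=\xi=x$. A single pivot contributes at least $|S^A_{kk}|\ell_k^2$, and a pair
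at least $2|S^A_{ij}\ell_i\ell_j|$. By the arithmetic-geometric mean
inequality, $D^{-a}$ is at most an $S$-dependent multiple of
$\prod_k|\ell_k|^{-2a/\rank S}$. Only finitely many such products occur. Each
is homogeneous, and locally integrable on $\mathbb R^N$ because its forms are
independent.
\end{proof}

We cut $\Delta$ along all hyperplanes $\ell=0$ with $\ell\in\cL$, and
triangulate the resulting polytopes without adding vertices. This gives at
most $C$ simplices, which we call \emph{sectors}. In a sector with vertices
$v_1,\dots,v_N$ we put
\[
x(u)=\sum_{j=1}^Ne^{u_j}v_j,\qquad u_N=0,\qquad u\in\mathbb R^{N-1}.
\]
No form of $\cL$ changes sign in a sector, so
\begin{equation}
|\ell(x(u))|=\sum_j|\ell(v_j)|\,e^{u_j}\qquad(\ell\in\cL).
\label{nocancel}
\end{equation}
By homogeneity, the sector contributes $\int g\,du$ to $\cJ$ and
$\int\bar g\,du$ to $Z$, where $x=x(u)$ and
\begin{align*}
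g(u)&=|\det(v_1,\dots,v_N)|\,e^{\sum_ju_j}\det(1+itK)\,f(z(x)),\\
\bar g(u)&=|\det(v_1,\dots,v_N)|\,e^{\sum_ju_j}L(x)^{2a-N}D(x)^{-a}.
\end{align*}

\begin{lemma}\label{l4}
Let $\cS\ne0$. There is $\eta>0$, depending only on $N$, such that $g$ is
holomorphic in the strip $|{\rm Im}\,u_j|<\eta$. For real $u$ and complex $u'$
with $|u_j'-u_j|<\eta$ one has $|g(u')|\le C\bar g(u)$. If $u'$ is also real,
then $\bar g(u')\asymp\bar g(u)$.
\end{lemma}

\begin{proof}
Take $\eta\le1/40$, $x=x(u)$ and $x'=x(u')=x+Xh$. By (\ref{nocancel}),
$|\ell(x'-x)|\le2\eta|\ell(x)|$ for all $\ell\in\cL$. Applying this to the
coordinates and to (\ref{pivot}) gives
\[
|h_i|\le2\eta,\qquad \|h\|_M\le C\eta\sqrt{E(x)} .
\]
Continue $z$ to $x'$ by (\ref{cont}) and call the result $z'$. With
$B=2H+H^2$,
\[
X^{-1}(z'-z)=\big(1+itJ(B)\big)h+it\big(J(B)-J\big)\one .
\]
By (\ref{pert}), this vector has Euclidean norm at most $C\eta$ and
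$M$-seminorm at most $C\eta\sqrt E$. Since $\|X^{-1}z\|_M\le2\sqrt E$ and
$W_{ij}\ge0$, it follows that
\[
|F(z')-F(z)|\le C\eta D(x),\qquad |L(z')-L(z)|\le C\eta L(x).
\]
These constants depend only on $N$. Also $D(x)>0$: for $S\ne0$ this follows
from (\ref{pivot}) and (\ref{nocancel}), and otherwise from $W\ne0$. For small
$\eta$, the bounds (\ref{size}) therefore hold for $z'$ up to factors of two.
The Jacobian at $x'$ is bounded by Cauchy's estimate, applied to (\ref{cont})
on the polydisc $|h_i|<1/10$. This proves holomorphy and the bound on each
polydisc about a real point. The continuations agree on overlaps by the
identity theorem. For real $u'$ we also get
$D(x')\asymp|F(z')|\asymp D(x)$.
\end{proof}

\subsection{Integration rules}

The kinematics enter the cost below only through a logarithm. Let $b$ be one
plus the largest value of $\big|\ln|w|\big|$ over the non-zero numbers $w$
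among $S^A_{ij}$, $W_{ij}$ and $\ell(v_j)$. These numbers are rational
functions of bounded degree in $S$ and $W$. So if the input consists of
rational numbers with $p$ digits, then $b\le Cp$, however close it is to a
threshold.

\begin{theorem}\label{t3}
Let $Z<\infty$.
\begin{enumerate}
\item[(a)] For every step size $0<s\le\eta$, the trapezoidal rule satisfies
\[
\Big|\,\cJ-\sum_{\rm sectors}s^{N-1}\sum_{n\in\mathbb Z^{N-1}}g(sn)\Big|
\le CZ\,e^{-2\pi\eta/s}.
\]
\item[(b)] For $0<\varepsilon\le1/2$, a truncation of this rule has error at
most $\varepsilon Z$ and uses at most
$C\big[(b+\ln\frac1\varepsilon)\ln\frac1\varepsilon\big]^{N-1}$ points.
\item[(c)] There is an unbiased Monte Carlo estimator of $\cJ$ whose weights
have modulus at most $CZ$. Its construction takes at most $C$ elementary real
operations (arithmetic, comparisons, $\exp$ and $\ln$). A sample takes at most
$C$ such operations and uniform random numbers, and one evaluation of $g$.
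Thus $C\varepsilon^{-2}$ samples give a root mean square error at most
$\varepsilon Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use the standard Fourier argument \cite{TW}. By Lemma~\ref{l4},
$s^{N-1}\sum_n\bar g(u+sn)\le C\int\bar g\le CZ$ for real $u$. The periodic
function $s^{N-1}\sum_ng(u+sn)$ is therefore holomorphic and bounded by $CZ$
in the strip. Its mean is $\int g$. Shifting the contour bounds its Fourier
coefficient of index $k$ by $CZ\exp(-2\pi\eta\sum_j|k_j|/s)$. Summing over
$k\ne0$ at $u=0$ gives the claim.

For (b) and (c) we use a tropical approximation as in \cite{Borinsky}, but
keep the coefficients. Set $\hat\ell(u)=\max_j|\ell(v_j)|e^{u_j}$, and let
$\xi_i$ be this quantity for the $i$th coordinate. Then
$\xi_i\le x_i\le N\xi_i$. Run the pivoting procedure with this $\xi$ and define
\[
\hat g(u)=|\det(v_1,\dots,v_N)|\,e^{\sum_ju_j}
\big(\max_je^{u_j}\big)^{2a-N}
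\Big(\max_{k,i,j}\big\{\mu_k\xi_k^{-2}\hat\ell_k^{\,2},\,
W_{ij}\xi_i\xi_j\big\}\Big)^{-a}.
\]
By (\ref{pivot}) and (\ref{nocancel}), $\hat g\asymp\bar g$. Every comparison
made in computing $\hat g$ is between two monomials in the $e^{u_j}$. The
possible comparisons define at most $C$ hyperplanes in $u$-space, with bounded
integer normals and offsets at most $Cb$. We add the hyperplanes $u_j=0$.

On each chamber of this arrangement $\ln\hat g$ is affine, and its gradient
lies in a finite set determined by $N$ and $a$. We extend it affinely to the
closed chamber, where $\hat g\asymp\bar g$ still holds by continuity of
$\bar g$. A closed chamber contains no line. It is therefore the sum of the
convex hull of its vertices and the cone of its extreme rays. By Cramer's
rule the vertices have norm at most $Cb$. The directions of the rays lie in a
finite set determined by $N$.

(b) Since $Z<\infty$, the slope of $\ln\hat g$ along each extreme ray is
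negative. Only finitely many slopes can occur, so each is at most $-c$.
Lemma~\ref{l4} also gives $\bar g\le C\int\bar g\le CZ$ everywhere. Writing a
point of the chamber as a point of the convex hull plus a point of the cone,
we obtain
\[
\bar g(u)\le CZ\,e^{Cb-c\|u\|}.
\]
Choose $s=c/\ln(1/\varepsilon)$ with $c$ small, and discard the points with
$\|u\|>C(b+\ln(1/\varepsilon))$ with $C$ large. Each of the two errors is then
at most $\varepsilon Z/2$, and the number of points is as stated.

(c) Triangulate each chamber, using its vertices $p_j$ and rays $w_j$, into
at most $C$ pieces of the form
\[
u=p_0+\sum_{j\le m}y_j(p_j-p_0)+\sum_{m<j<N}y_jw_j,\qquad
y_j\ge0,\quad\sum_{j\le m}y_j\le1 .
\]
Let $p_0$ be the vertex of the piece at which $\hat g$ is largest. Then
$\hat g=\hat g(p_0)\exp(-\sum_j\nu_jy_j)$ with $\nu_j\ge0$, and $\nu_j>0$ for
$j>m$. Extend this expression to the box $[0,1]^m\times[0,\infty)^{N-1-m}$.
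Its integral over the box, with the measure $du$, is an elementary product.
It is at most $N^N$ times the integral over the piece, because the expression
is non-increasing in each $y_j$ and the piece contains all points with
$0\le y_j\le1/N$ for $j\le m$. The sum $\hat Z$ of the box integrals over all
pieces and sectors thus satisfies $\hat Z\asymp Z$.

Pick a box with probability proportional to its integral, and draw the $y_j$
independently from their (truncated) exponential distributions. Return
$\hat Z\,g(u)/\hat g(u)$ if $u$ lies in the piece, and zero otherwise. The
expectation is $\cJ$, and the modulus is at most $C\hat Z\le CZ$.
\end{proof}

\section{Applications}

\paragraph{The basis integrals.}
The triangle $I_3^4$ and the box $I_4^6$ of \cite{BCH} have $a=1$. By
Corollary~\ref{fin}, Theorems~\ref{t1} and \ref{t3} apply to them, with any
numerator, whenever $\rank S\ge3$. This includes vanishing Gram determinants,
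points exactly on a normal threshold, and the leading Landau singularity of
the six-dimensional box. Infrared divergent triangles are taken from the
analytic formulae of \cite{BGHPS}, as before. Integrals with $N\ge5$ and
$Z<\infty$ can be treated directly, without inverting $\cS$.

The finite parts of the ultraviolet divergent basis integrals involve
$z_{j_1}\cdots z_{j_r}L^{-N-r}(\ln F-2\ln L)$ in place of $f$. Normalise
$\max|\cS_{ij}|=1$. Wherever bounds of the form (\ref{size}) hold, this
function is at most $CL^{2a-N}D^{-a}$ with $a=1/4$. The proofs of
Theorems~\ref{t1} and \ref{t3} use only this majorant, holomorphy and
homogeneity, so they apply here too. The corresponding $Z$ is always finite,
since $D\ge|x\cdot\cS\cdot x|$ and the power $-1/4$ of the modulus of a
non-zero quadratic polynomial is locally integrable.

\paragraph{A box for $gg\to W^*W^*$.}
Consider massless quarks and two opposite off-shell legs, $p_2^2=p_4^2=0$.
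With $s_{ij}=(p_i+p_j)^2$,
\[
M=\begin{pmatrix}0&T\\T^T&0\end{pmatrix},\qquad
T=\begin{pmatrix}s_{23}\,x_1x_3&p_1^2\,x_1x_4\\
p_3^2\,x_2x_3&s_{34}\,x_2x_4\end{pmatrix}.
\]
Suppose $\sigma=\sgn(s_{23}s_{34}-p_1^2p_3^2)\ne0$. The singular value
decomposition of $T$ gives
\[
J=\begin{pmatrix}0&O\\O^T&0\end{pmatrix},\qquad
O=\frac{T+\sigma\,(\adj T)^T}{\sqrt{{\rm tr}\,T^TT+2|\det T|}} .
\]
The contour thus needs a single square root. The combination
$s_{23}s_{34}-p_1^2p_3^2$ is proportional to the squared transverse momentum of
the bosons, and a double parton scattering pinch develops as it tends to
zero. The constants in Theorem~\ref{t3} are unaffected by this limit. For the
boxes with massive quarks they are likewise independent of $m_b/m_t$.

\paragraph{A normal threshold.}
For the two-point function with equal masses,
\[
x\cdot S\cdot x=\tfrac12\,p^2(\beta^2L^2-q^2),\qquad q=x_1-x_2,\qquad
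\beta^2=1-4m^2/p^2 .
\]
Let $0<|\beta^2|\le1/2$. There are three sectors, separated at $q=\pm\beta^2$.
One has $E\asymp p^2(|\beta^2|+q^2)$ on $\Delta$, by Lemma~\ref{l2} for
$|q|\le0.9$ and by (\ref{phase}) elsewhere. For $a=1$ this gives
$Z\asymp1/(p^2|\beta|)$, while $|\cJ|\sim\pi/(p^2|\beta|)$ as $\beta\to0$. A
fixed step size, or a fixed number of samples, therefore gives a fixed
relative accuracy as the threshold is approached from either side.

\paragraph{A small Gram determinant.}
The gain over the gradient contour is unbounded. Take $N=3$, $W=0$ and
\[
x\cdot S\cdot x=-(x_1+x_2-2x_3)^2+\omega\big[(x_1-x_2)^2-L^2/9\big],
\qquad 0<\omega<1 .
\]
This is a triangle with positive squared masses, real momenta and Gram
determinant proportional to $\omega$. At $x=(\frac12,\frac16,\frac13)$ one has
$x\cdot S\cdot x=0$ and $Sx=\frac\omega9(2,-4,-1)$. Any deformation
$\tilde\tau_i=w_i(x)(Sx)_i$ with bounded $w_i$ gives $|F|=O(\omega^2)$ at this
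point. On our contour Lemma~\ref{l2} gives $F=2E\asymp\omega$. The scalar
integrand of $I_3^4$ on the contour of \cite{BCH}, with fixed parameters, is
thus larger there by a factor of order at least $1/\omega$.

\section{Summary}

We have shown that the contour $z=X(1+it\,\sgn(XSX))\one$ represents a
one-loop parameter integral whenever some causal deformation of bounded slope
makes $|F|^{-a}$ integrable. It needs no tuning, its Jacobian is bounded
independently of the kinematics, and its denominator is pointwise optimal up to
a constant. After a linear sector decomposition the integrand is holomorphic
in a strip of fixed width. Thresholds, small determinants and hierarchies of
scales then affect neither the convergence rate of the trapezoidal rule nor,
in units of $Z$, the Monte Carlo weights.

The errors are measured in units of $Z$, and an individual integral can be
smaller than $Z$ through cancellations. The constants have not been optimised
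and grow with $N$. We have not analysed rounding errors or implemented the
method, so we make no claim about its speed relative to existing libraries.
The construction relies on the denominator being quadratic, and its extension
beyond one loop is open.

\end{document}
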